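\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Cof}{\operatorname{Cof}}
\newcommand{\Can}{\operatorname{Can}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\coker}{\operatorname{coker}}
\renewcommand{\Bar}{\operatorname{Bar}}
\newcommand{\co}{\mathrm{co}\,}
\newcommand{\hco}{\mathrm{hco}\,}
\newcommand{\cotensor}{\mathbin{\square}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cC}{\textup{(Coinv)}}
\newcommand{\cG}{\textup{(Gal)}}
\newcommand{\cD}{\textup{(Desc)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
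\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\title[Hopf-Galois extensions and descent]{The descent criterion for homotopic Hopf-Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hopf-Galois extension, descent, cobar construction, model category.}
\subjclass[2020]{Primary: 16T05; Secondary: 16E45, 16T15, 18N40}

\begin{document}

\begin{abstract}
Berglund and Hess characterized homotopic Hopf-Galois extensions of differential graded algebras in terms of effective homotopic descent. We show that their characterization is false as stated, in both directions, and give a short proof of a corrected version. Among the morphisms of bialgebras that they allow, the characterization holds exactly for those whose cofiber is chain homotopy equivalent to the ground ring. For a single Hopf algebra over a field, it holds exactly when the trivial comodule is a compact generator. In non-negatively graded complexes it holds for connected bialgebras with simply connected cofiber, with no need for their retraction hypothesis.
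\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hopf-Galois extensions of rings go back to Chase and Sweedler \cite{CS} and to Kreimer and Takeuchi \cite{KT}. Rognes \cite{Rognes} transported the notion to ring spectra, and Hess \cite{Hess} to monoidal model categories. In \cite{BH} Berglund and Hess developed a relative theory, whose central result for chain algebras is a descent criterion \cite[Proposition 4.28]{BH}.

This article is concerned with finding a simple proof of that criterion. It cannot be proved in the generality in which it is stated, because it has counterexamples. We prove a corrected statement and determine where the original one is valid.

\subsection{The classical framework}

Let $K$ be a Hopf algebra with bijective antipode over a field, $B$ a $K$-comodule algebra, and $A=B^{\co K}$. Schneider \cite{Schneider} proved that $-\otimes_AB$ is an equivalence from $A$-modules to Hopf modules precisely when $A\to B$ is a faithfully flat Hopf-Galois extension. This functor factors through the category of descent data. Whenever it is an equivalence, each of its two factors is therefore an equivalence as soon as the other is.

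\subsection{The homotopic framework}

Let $\Gamma\colon H\to K$ be a morphism of differential graded bialgebras over a commutative ring $R$, with cofiber $C=\Cof(\Gamma)=R\otimes_HK$. Let $(\Gamma,\vp)\colon(H,A)\to(K,B)$ be a morphism of comodule algebras. The factorization above becomes a pair of left Quillen functors
\begin{equation}\label{eq:factor}
\VV_A\xrightarrow{\ \Can_\vp\ }\VV_B^{B\otimes_AB}\xrightarrow{\ \Gal(\Gamma,\vp)_*\ }\VV_B^{B\otimes C},
\end{equation}
where $\VV$ is the category of chain complexes. The definitions are recalled in Section \ref{sec:main}. We consider three conditions.
\begin{itemize}
\item[] \cC\quad $\vp^{\hco\Gamma}\colon A^{\hco H}\to B^{\hco K}$ is a weak equivalence.
\item[] \cG\quad $\Gal(\Gamma,\vp)_*$ is a Quillen equivalence.
\item[] \cD\quad $\Can_\vp$ is a Quillen equivalence.
\end{itemize}
Condition \cD\ is \emph{effective homotopic descent}. The morphism $(\Gamma,\vp)$ is a \emph{relative homotopic Hopf-Galois extension} if and only if it satisfies \cC\ and \cG; see Remark \ref{rmk:def}. We say that \emph{the descent criterion holds for $\Gamma$} if \cG\ and \cD\ are equivalent for every $(\Gamma,\vp)$ that satisfies \cC\ and has $B$ degreewise $R$-flat.

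\begin{hypothesis}\label{hyp:BH}
The complexes $H$, $K$, and $C$ are degreewise $R$-flat, $H$ is split-conilpotent, and $\Gamma$ is a homotopic relative Hopf algebra. The left $H$-module $K$ has a cellularly $r$-split filtration. There is a retraction $r\colon K\to H$ of $\Gamma$ that is left $H$-linear and left $K$-colinear.
\end{hypothesis}

The terminology is that of \cite{BH}, and the sides are those used in the proof of \cite[Proposition 4.27]{BH}. In unbounded chain complexes, \cite[Proposition 4.28]{BH} asserts that the descent criterion holds
\begin{enumerate}
\item[(I)] for every $\Gamma$ satisfying Hypothesis \ref{hyp:BH}, and
\item[(II)] for the unit $\eta\colon R\to K$ of every degreewise $R$-flat Hopf algebra.\footnote{In (II) the coinvariant condition is printed with $A^{\hco K}$ in place of $A^{\hco R}=A$. We read it as the case $H=R$ of \cC. Examples \ref{ex:counter} satisfy both readings.}
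\end{enumerate}
Both implications of both assertions fail for the group algebra $K=\mathbb Q[\mathbb Z]$ (Examples \ref{ex:counter}). We know of no earlier correction.

Our replacement is Theorem \ref{thm:main}: if $\Gamma$ is \emph{admissible} (Definition \ref{def:adm}), then any two of the three conditions imply the third. We also prove the following.
\begin{itemize}
\item Under Hypothesis \ref{hyp:BH}, the descent criterion holds for $\Gamma$ if and only if $R\to C$ is a chain homotopy equivalence, and in that case $\Gamma$ is admissible (Proposition \ref{prop:I}). Theorem \ref{thm:main} thus covers every $\Gamma$ for which (I) is true.
\item Over a field, (II) holds for $K$ if and only if the trivial comodule is a compact generator of the homotopy category of $K$-comodules (Proposition \ref{prop:II}).
\item In non-negatively graded complexes, which over a field are the setting of \cite{Karpova}, the criterion holds for connected bialgebras with simply connected cofiber, under mild splitting and flatness conditions (Proposition \ref{prop:connected}).
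\end{itemize}

The argument in \cite{BH} compares $\vp$ with a normal extension. It requires a multiplication on the cobar construction, the fibrancy of that construction, a theorem on copure weak equivalences, and homotopic faithfully flat descent. We need none of these. Theorem \ref{thm:main} follows from one elementary criterion for contractibility and two commutative squares.

Several ingredients have precedents. The two-out-of-three argument for \eqref{eq:factor} is already in \cite{BH}, and Proposition \ref{prop:structure} is a homotopical form of Schneider's theorem. Lemma \ref{lem:contract} is a rudimentary case of the perturbation lemma \cite{Brown}. We reprove Lemma \ref{lem:flat} from \cite{BHmorita}, and Lemma \ref{lem:reflect} adapts the idea of \cite[Proposition 4.24]{BH}. The behavior of the cobar construction on injective comodules, and its failure to preserve quasi-isomorphisms in general, are familiar from the work of Positselski \cite{Pos}. For the simply connected case see P\'eroux \cite{Peroux}.

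\subsection{Structure of this paper}

Section \ref{sec:cobar} collects what we need about bar and cobar constructions. In Section \ref{sec:main} we prove the corrected criterion and exhibit admissible morphisms. Section \ref{sec:scope} contains the counterexamples and the analysis of (I) and (II).

\subsection{Conventions}
\begin{itemize}
\item $\VV$ is the category $\Ch_R$ of unbounded chain complexes. Its weak equivalences are the chain homotopy equivalences, its cofibrations the degreewise-split injections, and its fibrations the degreewise-split surjections.
\item The model structures are those of \cite{BH}, constructed in \cite{BMR,HKRS}. Weak equivalences are always detected on underlying complexes. Fibrations of modules are created in $\VV$, cofibrations of comodules over a coring are created in modules, and fibrations of comodule algebras are created in comodules.
\item In Sections \ref{sec:cobar} and \ref{sec:main} one may also take $\VV=\Ch_R^{\geq0}$, where fibrations need be split surjective only in positive degrees. In this variant we require all coalgebras and bialgebras to be connected. We also assume, as in the general framework of \cite{BH}, that the induced model structures exist, since the three conditions are otherwise undefined.
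\item \emph{Contractible} means contractible as a complex of $R$-modules. A chain map is a weak equivalence if and only if its cone is contractible.
\item Modules and comodules are right-sided unless stated otherwise. We write $x\mapsto x_0\otimes x_1$ for coactions and $c\mapsto c_1\otimes c_2$ for comultiplications, suppressing Koszul signs. References to \cite{BH} follow the numbering of the arXiv version.
\end{itemize}

\section{Elements of bar and cobar constructions}\label{sec:cobar}

\subsection{A criterion for contractibility}

An endomorphism is \emph{locally nilpotent} if each element is killed by one of its powers.

\begin{lemma}\label{lem:contract}
A complex $(X,d)$ is contractible if it admits an endomorphism $h$ of degree $1$ such that $\nu=dh+hd-1$ is locally nilpotent.
\end{lemma}

\begin{proof}
The chain map $u=dh+hd$ has inverse $\sum_{n\geq0}(-\nu)^n$, and $u^{-1}h$ is a contraction.
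\end{proof}

We apply this to differentials of the form $d_1+d_2$, where $h$ is a contraction for $d_1$. In that case $\nu=d_2h+hd_2$.

\begin{lemma}\label{lem:flat}
If $M$ is a cofibrant $A$-module, then $M\otimes_A-$ preserves weak equivalences of left $A$-modules.
\end{lemma}

\begin{proof}
Passing to cones, we must show that $M\otimes_AZ$ is contractible when $Z$ is. The bar resolution $\Bar(M;A;A)\to M$ is an acyclic fibration, so it has an $A$-linear section. Hence $M\otimes_AZ$ is a retract of
$$\Bar(M;A;Z)=\bigoplus_{n\geq0}M\otimes(sA)^{\otimes n}\otimes Z.$$
A contraction of $Z$ contracts the internal differential of this complex and preserves $n$. The rest of the differential lowers $n$, so Lemma \ref{lem:contract} applies.
\end{proof}

\subsection{The cobar construction}

\begin{notation}
Let $D$ be a coaugmented coalgebra, and put $\overline D=\coker(R\to D)$. The cobar construction on a right comodule $X$ and a left comodule $Y$ is
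$$\Om(X;D;Y)=\bigoplus_{n\geq0}X\otimes(s^{-1}\overline D)^{\otimes n}\otimes Y,$$
and we call $n$ the \emph{length}. Its differential is $d'+d''$. The internal differential $d'$ preserves length. The differential $d''$, built from the coactions and the comultiplication, raises length by one. We abbreviate $\Om_DX=\Om(X;D;R)$. The functor $\Om_D$ commutes with cones, and $X^{\co D}$ is a subcomplex of $\Om_DX$ in length $0$.
\end{notation}

The counit supplies the usual extra codegeneracy, which has two standard consequences. First, the $d''$-complexes
\begin{gather}
0\to X\to X\otimes D\to X\otimes\overline D\otimes D\to\cdots,\label{eq:res}\\
0\to R\to D\to D\otimes\overline D\to D\otimes\overline D^{\otimes2}\to\cdots\label{eq:resR}
\end{gather}
are split exact sequences of graded $R$-modules. Second, the natural comodule map $X\to\Om(X;D;D)$ is a degreewise-split injection and a weak equivalence, that is, an acyclic cofibration.

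The coalgebra $D$ is \emph{conilpotent} if each of its elements is killed, for large $n$, by the iterated comultiplication $\overline\Delta^{(n)}\colon D\to\overline D^{\otimes n}$.

\begin{lemma}\label{lem:reflect}
If $D$ is conilpotent, then $\Om_D$ reflects weak equivalences.
\end{lemma}

\begin{proof}
It suffices to show that if $\Om_DX$ has a contraction $h$, then $\Om(X;D;D)\simeq X$ is contractible. The differential of $\Om(X;D;D)=\Om_DX\otimes D$ is the tensor product differential plus the term $t(\omega\otimes c)=\pm\,\omega|s^{-1}c_1\otimes c_2$. The map $h\otimes1$ contracts the former. If $\nu=t(h\otimes1)+(h\otimes1)t$, then $\nu^n(\omega\otimes c)$ depends linearly on the image of $c$ in $\overline D^{\otimes n}\otimes D$ under iterated comultiplication. This image vanishes for large $n$, so Lemma \ref{lem:contract} applies.
\end{proof}

\begin{definition}\label{def:exact}
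A sequence $H\to K\to C$ of morphisms of coaugmented coalgebras is \emph{cobar-exact} if its composite is $\eta\ve$ and the augmented $d''$-complex of $\Om_CK$,
\begin{equation}\label{eq:exact}
0\to H\to K\to K\otimes\overline C\to K\otimes\overline C^{\otimes2}\to\cdots,
\end{equation}
is a split exact sequence of graded $R$-modules.
\end{definition}

\begin{lemma}\label{lem:fibrant}
If $H\to K\to C$ is cobar-exact and $X$ is a fibrant $K$-comodule, then the map $X\cotensor_KH\to\Om_CX$ induced by $1\otimes\ve$ is a weak equivalence.

In particular, $X^{\co D}\to\Om_DX$ is a weak equivalence for every fibrant comodule $X$ over a coaugmented coalgebra $D$.
\end{lemma}

\begin{proof}
The cone of the map is the direct sum totalization of
\begin{equation}\label{eq:cone}
0\to X\cotensor_KH\to X\to X\otimes\overline C\to X\otimes\overline C^{\otimes2}\to\cdots,
\end{equation}
where we give the first term length $-1$. As a sequence of graded $R$-modules, \eqref{eq:cone} depends functorially on the graded comodule underlying $X$.

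Since $X$ is fibrant, it is a retract of $\Om(X;K;K)$, whose underlying graded comodule has the form $V\otimes K$. Therefore \eqref{eq:cone} is a retract of the tensor product of $V$ with \eqref{eq:exact}, and it has a contraction $h$ that lowers length by one. Then $d'h+hd'$ also lowers length, and Lemma \ref{lem:contract} applies.

For the last statement use the sequence $R\to D\xrightarrow{=}D$, which is cobar-exact by \eqref{eq:resR}.
\end{proof}

\section{Relative Hopf-Galois extensions and descent}\label{sec:main}

Fix a morphism of bialgebras $\Gamma\colon H\to K$. Its cofiber $C=R\otimes_HK$ is a right $K$-module coalgebra, coaugmented by $\pi(1)$, where $\pi\colon K\to C$ is the quotient map. A morphism $(\Gamma,\vp)\colon(H,A)\to(K,B)$ consists of an $H$-comodule algebra $A$, a $K$-comodule algebra $B$, and a $K$-colinear algebra map $\vp\colon A\to B$.

\subsection{Hopf modules and homotopy coinvariants}

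The comodules over the $B$-coring $B\otimes C$ are the \emph{Hopf modules}. These are the $B$-modules $N$ with a $C$-coaction such that $nb\mapsto n_0b_0\otimes n_1b_1$. In \eqref{eq:factor}, $\Can_\vp$ sends $M$ to $M\otimes_AB$ with its canonical descent datum. The second functor is corestriction along the Galois map
$$B\otimes_AB\to B\otimes C,\qquad b\otimes b'\mapsto bb'_0\otimes\pi(b'_1).$$

Since $\pi(\Gamma(h)k)=\ve(h)\pi(k)$, the $C$-coaction on $B$ is left $A$-linear, and $\vp$ takes values in $B^{\co C}$. We thus obtain a map of left $A$-modules
$$\iota\colon A\to B^{\co C}\subseteq\Om_CB.$$
The composite \eqref{eq:factor} is $F=-\otimes_AB$, with $C$ coacting on the factor $B$. Its right adjoint is $G=(-)^{\co C}$, because a $B$-linear map $M\otimes_AB\to N$ is colinear exactly when it sends $M\otimes1$ into $N^{\co C}$.

\begin{remark}\label{rmk:fibrant}
A fibrant Hopf module is fibrant as a $C$-comodule. Indeed, the forgetful functor has left adjoint $X\mapsto X\otimes B$, with coaction $x\otimes b\mapsto x_0\otimes b_0\otimes x_1b_1$. This left adjoint preserves cofibrations and acyclic cofibrations, since the free $B$-module functor does.
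\end{remark}

We recall next the map $\vp^{\hco\Gamma}$. When $H$ is degreewise $R$-flat, the right Quillen functor $\Gamma^*$ adjoint to corestriction is $-\cotensor_KH$. Choose fibrant replacements $j\colon A\to A^f$ in $\Alg^H$ and $i\colon B\to B^f$ in $\Alg^K$. The transpose of $i\vp$ extends along $j$ to a map
$$\psi\colon A^f\to B^f\cotensor_KH$$
of fibrant $H$-comodule algebras, and $\vp^{\hco\Gamma}$ is $\psi^{\co H}\colon(A^f)^{\co H}\to(B^f)^{\co K}$.

\begin{remark}\label{rmk:def}
The definition of a relative homotopic Hopf-Galois extension in \cite{BH} requires \cG\ and that extension of scalars along $\vp^{\hco\Gamma}$ be a Quillen equivalence. The latter requirement is equivalent to \cC. Indeed, restriction along an algebra map $E\to E'$ preserves and reflects weak equivalences. It is thus part of a Quillen equivalence exactly when $M\to M\otimes_EE'$ is a weak equivalence for all cofibrant $M$. By Lemma \ref{lem:flat} and the case $M=E$, this means that $E\to E'$ is a weak equivalence.
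\end{remark}

\subsection{The corrected criterion}

\begin{definition}\label{def:adm}
The morphism $\Gamma$ is \emph{admissible} if
\begin{enumerate}
\item $H$ is degreewise $R$-flat and conilpotent,
\item $H\to K\to C$ is cobar-exact,
\item $\Om_C$ preserves weak equivalences of $C$-comodules in $\VV$, and
\item $\Om_C$ reflects them.
\end{enumerate}
\end{definition}

If $H=R$, then (1) and (2) are automatic. If $C$ is conilpotent, then (4) holds by Lemma \ref{lem:reflect}.

\begin{lemma}\label{lem:coinv}
Under conditions \textup{(1)--(3)} of Definition \ref{def:adm}, $(\Gamma,\vp)$ satisfies \cC\ if and only if $\iota\colon A\to\Om_CB$ is a weak equivalence.
\end{lemma}

\begin{proof}
The source and target of $\psi$ are fibrant $H$-comodules. If $\psi$ is a weak equivalence, then so is its image $\psi^{\co H}$ under a right Quillen functor. Conversely, if $\psi^{\co H}$ is a weak equivalence, then so is $\Om_H\psi$ by Lemma \ref{lem:fibrant}, and so is $\psi$ by Lemma \ref{lem:reflect}. Hence \cC\ holds if and only if the top map is a weak equivalence in the commutative square
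$$\xymatrix{A\ar[r]^-{\psi j}\ar[d]_{\iota}&B^f\cotensor_KH\ar[d]^{\sim}\\
\Om_CB\ar[r]^-{\Om_Ci}_-{\sim}&\Om_CB^f.}$$
The right map is a weak equivalence by (2) and Lemma \ref{lem:fibrant}, and the bottom map is one by (3).
\end{proof}

\begin{proposition}\label{prop:structure}
If $\Gamma$ is admissible, then $F\colon\VV_A\to\VV_B^{B\otimes C}$ is a Quillen equivalence if and only if \cC\ holds.
\end{proposition}

\begin{proof}
Let $M$ be a cofibrant $A$-module and $N$ a fibrant Hopf module. A morphism $f\colon M\otimes_AB\to N$ and its transpose $g$ fit into a commutative square
$$\xymatrix@C=3.5pc{M\ar[r]^-{g}\ar[d]_{M\otimes_A\iota}&N^{\co C}\ar[d]^{\sim}\\
M\otimes_A\Om_CB=\Om_C(M\otimes_AB)\ar[r]^-{\Om_Cf}&\Om_CN.}$$
The right map is a weak equivalence by Remark \ref{rmk:fibrant} and Lemma \ref{lem:fibrant}. By (3) and (4), $\Om_Cf$ is a weak equivalence if and only if $f$ is.

If \cC\ holds, then the left map is a weak equivalence by Lemmas \ref{lem:coinv} and \ref{lem:flat}. Hence $f$ is a weak equivalence if and only if $g$ is, which is the definition of a Quillen equivalence.

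Conversely, suppose that $F$ is a Quillen equivalence. Take $M=A$, and let $f$ be a fibrant replacement. Then $g$ is a weak equivalence, hence so is $\iota$, and Lemma \ref{lem:coinv} gives \cC.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be admissible. For every morphism $(\Gamma,\vp)\colon(H,A)\to(K,B)$, any two of \cC, \cG, and \cD\ imply the third.

In particular, if $\vp^{\hco\Gamma}$ is a weak equivalence, then $(\Gamma,\vp)$ is a relative homotopic Hopf-Galois extension if and only if $\vp$ satisfies effective homotopic descent.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:structure}, \cC\ says that the composite \eqref{eq:factor} is a Quillen equivalence. Quillen equivalences have the two-out-of-three property \cite[Corollary 1.3.15]{Hovey}.
\end{proof}

\subsection{Admissible morphisms}

We give two families here, and a third in Proposition \ref{prop:I}.

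\begin{proposition}\label{prop:connected}
Let $\VV=\Ch_R^{\geq0}$. Suppose that $H$ and $K$ are connected, that $H$ is degreewise $R$-flat, and that $C$ vanishes in degree $1$. If $\Gamma$ is degreewise split injective and $\pi$ is degreewise split surjective, then $\Gamma$ is admissible.
\end{proposition}

\begin{proof}
Connected coalgebras are conilpotent for degree reasons, which gives (1) and (4).

By \cite[Theorem 4.4]{MM}, connectedness and the two splittings imply that $K\cong H\otimes C$ as a graded left $H$-module and right $C$-comodule. This isomorphism sends $1$ to a unit multiple of $1\otimes1$, and so it sends $\Gamma(H)$ onto $H\otimes1$. Thus \eqref{eq:exact} is isomorphic to the tensor product of $H$ with \eqref{eq:resR} for $D=C$, which proves (2).

For (3), let $X$ be a comodule with a contraction $h$. Then $h\otimes1$ contracts the differential $d'$ of $\Om_CX$. The map $\nu=d''(h\otimes1)+(h\otimes1)d''$ preserves degree and raises length. Elements of length $n$ have degree at least $n$, so $\nu$ is locally nilpotent, and $\Om_CX$ is contractible.
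\end{proof}

Over a field the splittings just say that $\Gamma$ is injective. Over any ring they follow from the filtration in Hypothesis \ref{hyp:BH}, which gives $K\cong H\otimes C$ as a graded left $H$-module.

\begin{example}
Let $\VV=\Ch_R$, and let $K$ be a bialgebra whose underlying coaugmented coalgebra is the tensor coalgebra on a complex $V$, such as the shuffle algebra on $V$. Then $\eta\colon R\to K$ is admissible. Since $K$ is conilpotent, only (3) needs proof. There is a degreewise-split exact sequence of left comodules $0\to R\to K\to K\otimes V\to0$. It induces a degreewise-split exact sequence
$$0\to\Om_KX\to\Om(X;K;K)\to\Om(X;K;K)\otimes V\to0.$$
If $X$ is contractible, then so are the last two terms, and therefore so is the first.
\end{example}

\section{The scope of the descent criterion}\label{sec:scope}

Henceforth $\VV=\Ch_R$, as in \cite[Section 4]{BH}.

\subsection{Two counterexamples}

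Let $R=H=\mathbb Q$, and let $K=\mathbb Q[z^{\pm1}]$ be concentrated in degree $0$, with $z$ grouplike. Let $\Gamma$ be the unit, so that $C=K$.

Hypothesis \ref{hyp:BH} is satisfied. Flatness and the conilpotence of $H$ are clear, and the filtration can be taken to have a single stage. The unit is a homotopic relative Hopf algebra, since $K$ is a fibrant comodule with $K^{\co K}=\mathbb Q$ and has bijective Galois map. The coefficient of $z^0$ is the required retraction. Both (I) and (II) therefore apply to $\Gamma$.

A $K$-comodule is a complex with a weight decomposition $X=\bigoplus_{n\in\mathbb Z}X(n)$, and $X^{\co K}=X(0)$. Coinvariants thus preserve all weak equivalences, and \cC\ says that $A\to B(0)$ is a weak equivalence.

\begin{examples}\label{ex:counter}
(a) \emph{Descent does not imply the Hopf-Galois property.} Take $A=B=\mathbb Q$ in weight $0$ and $\vp$ the identity. Then \cC\ holds, and so does \cD, since $\Can_\vp$ is the identity functor. The functor $\Gal(\Gamma,\vp)_*$ places a complex in weight $0$. Its derived functor misses the comodule $\mathbb Q$ in weight $1$, so \cG\ fails.

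(b) \emph{The Hopf-Galois property does not imply descent.} Let $B$ be the de Rham algebra of the multiplicative group,
$$B=\mathbb Q[u^{\pm1}]\otimes\Lambda(t),\qquad |u|=0,\quad|t|=-1,\quad du=ut,\quad dt=0.$$
Give $u$ weight $1$ and $t$ weight $0$. Let $\vp$ be the inclusion of $A=B(0)=\Lambda(t)$, so that \cC\ holds. The elements $u^n$ form a basis of $B$ over $A$. The Galois map $b\otimes u^n\mapsto bu^n\otimes z^n$ is therefore an isomorphism, and \cG\ holds.

If \cD\ held, then $F\dashv G$ would be a Quillen equivalence. Since $G$ preserves all weak equivalences, it would then reflect them as well. Let $N$ be $B$ with the shifted weights $N(n)=B(n+1)$, which is a Hopf module. The complex $GN=B(1)$ has basis $u,ut$ and is contractible, whereas $N(-1)=A$ is not. Hence \cD\ fails.
\end{examples}

\begin{remark}
The proof in \cite{BH} relies on \cite[Proposition 4.27]{BH}, by which the normal extension $\Om(R;K;R)\to\Om(R;K;K)$ should satisfy both \cG\ and \cD. For the present $K$, the homology of $\Om(R;K;K)$ is $\mathbb Q$ in weight $0$. Shifting weights as in (b) shows that the two conditions cannot both hold.
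\end{remark}

\subsection{The relative assertion}

We return to an arbitrary commutative ring $R$.

\begin{proposition}\label{prop:I}
Under Hypothesis \ref{hyp:BH}, the following are equivalent.
\begin{enumerate}
\item[(i)] The coaugmentation $\eta\colon R\to C$ is a weak equivalence.
\item[(ii)] $\Gamma$ is admissible.
\item[(iii)] The descent criterion holds for $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that conditions (1)--(3) of Definition \ref{def:adm} always hold. Split-conilpotence provides an exhaustive filtration $R=H[-1]\subseteq H[0]\subseteq\cdots$ with
$$\Delta H[n]\subseteq H[n-1]\otimes H+H\otimes H[n-1].$$
If $\overline\Delta^{(m)}$ kills $H[n-1]$, then $\overline\Delta^{(2m)}$ kills $H[n]$. Hence $H$ is conilpotent, and (1) holds.

Since $r$ is $H$-linear, $\ve r=\lambda\pi$ for a chain map $\lambda\colon C\to R$ with $\lambda\eta=1$. Colinearity of $r$ gives
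\begin{equation}\label{eq:integral}
\Gamma r(k)=k_1\,\lambda\pi(k_2).
\end{equation}
Applying $\pi$, we find that $c_1\lambda(c_2)=\eta\lambda(c)$ for all $c\in C$. Thus $\lambda$ exhibits $R$ as a retract of $C$ in left $C$-comodules.

It follows that for every $C$-comodule $X$, the map $X^{\co C}\to\Om_CX$ is a natural, length-preserving retract of $X\to\Om(X;C;C)$. In particular it is a weak equivalence, and (3) holds. Moreover, the sequence
$$0\to X^{\co C}\to X\to X\otimes\overline C\to\cdots$$
is a retract of \eqref{eq:res}, and so is split exact. The map $\Gamma$ is injective, and \eqref{eq:integral} shows that its image is $K^{\co C}$. Taking $X=K$ gives (2).

(i)$\Rightarrow$(ii). The maps $\lambda$ and $\ve$ are left inverses of the homotopy equivalence $\eta$, so they are homotopic. The projection $x\mapsto x_0\lambda(x_1)$ of $X$ onto $X^{\co C}$ is therefore homotopic to the identity. We obtain natural weak equivalences $X\leftarrow X^{\co C}\to\Om_CX$, which give (4).

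(ii)$\Rightarrow$(iii). This follows from Theorem \ref{thm:main}.

(iii)$\Rightarrow$(i). Take $A=B=R$ with trivial coactions. The map $\iota\colon R=R^{\co C}\to\Om_CR$ is a weak equivalence, so \cC\ holds by Lemma \ref{lem:coinv}. Condition \cD\ holds trivially. By (iii), the trivial comodule functor $\VV\to\VV^C$ is a Quillen equivalence. The comodule $C$ is fibrant, and $\eta$ is the transpose of the isomorphism $R\to C^{\co C}$. Hence $\eta$ is a weak equivalence.
\end{proof}

\subsection{The absolute assertion}

Now let $R$ be a field. The weak equivalences are then the quasi-isomorphisms. The homotopy categories of modules and comodules are triangulated, with direct sums as coproducts. Write $[-,-]$ for morphisms in $\Ho(\VV^K)$. The trivial comodule $R$ is a \emph{compact generator} if the functors $[\Sigma^nR,-]$, for $n\in\mathbb Z$, preserve coproducts and jointly detect zero objects.

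\begin{proposition}\label{prop:II}
Let $K$ be a Hopf algebra in $\Ch_R$, where $R$ is a field. The descent criterion holds for $\eta\colon R\to K$ if and only if $R$ is a compact generator of $\Ho(\VV^K)$.
\end{proposition}

\begin{proof}
By Remark \ref{rmk:fibrant}, for any $(\eta,\vp)\colon(R,A)\to(K,B)$ and any Hopf module $N$, there are natural isomorphisms
\begin{equation}\label{eq:RG}
H_n(\mathbf RG\,N)\cong[\Sigma^nR,N].
\end{equation}

Suppose that $R$ is a compact generator and that \cC\ holds. We use the standard argument of derived Morita theory \cite{Keller}. By \eqref{eq:RG}, $\mathbf RG$ preserves coproducts and reflects isomorphisms. The $A$-modules at which the derived unit of $F\dashv G$ is invertible therefore form a triangulated subcategory closed under coproducts. This subcategory contains $A$ by \cC, so it is all of $\Ho(\VV_A)$. Thus $F$ is a Quillen equivalence, and \cG\ is equivalent to \cD.

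For the converse we construct a test extension. Let $T$ be the universal differential graded algebra receiving a map of graded algebras from $K$. It is the algebra of noncommutative differential forms \cite{CQ},
$$T=\bigoplus_{n\geq0}K\otimes(s^{-1}\overline K)^{\otimes n},\qquad
\delta(k^0\,\delta k^1\cdots\delta k^n)=\delta k^0\,\delta k^1\cdots\delta k^n.$$
This formula shows that $R\to T$ is a quasi-isomorphism. By the universal property, $\Delta\colon K\to K\otimes K\subseteq T\otimes K$ extends to a map of differential graded algebras $T\to T\otimes K$. By uniqueness of extensions, this map is a coaction.

Let $B$ be a fibrant replacement of $T$ in $\Alg^K$, and let $\vp$ be the inclusion of $A=B^{\co K}$. Then \cC\ holds. The composite $\gamma\colon K\to T\to B$ is a map of graded comodule algebras. As for any cleft extension \cite{DT}, the Galois map has inverse
$$b\otimes k\mapsto b\,\gamma S(k_1)\otimes\gamma(k_2),$$
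where $S$ is the antipode. Indeed, one composite is the identity by the antipode axiom. The other is the identity because $b_0\,\gamma S(b_1)$ lies in $A$ for every $b\in B$. Hence \cG\ holds.

If the descent criterion holds, then so does \cD, and $\mathbf RG$ is an equivalence. For every $K$-comodule $X$, the map $X\to X\otimes B$ is a weak equivalence of comodules, since $R\to B$ is one. By \eqref{eq:RG},
$$[\Sigma^nR,X]\cong H_n\big(\mathbf RG(X\otimes B)\big).$$
These functors of $X$ preserve coproducts and jointly detect zero objects, as required.
\end{proof}

\begin{remark}
In unbounded complexes, simple connectivity is not enough to rescue (II). Let $K=\Lambda(x)$, with $x$ primitive of degree $3$. Then $\Ho(\VV^K)$ is the derived category of the dual exterior algebra, in which a compact object has a finite-dimensional space of graded morphisms to $R$. The graded endomorphisms of $R$ form a polynomial algebra, so $R$ is not compact. The proof above then produces a homotopic Hopf-Galois extension that does not satisfy descent. Proposition \ref{prop:connected} therefore cannot be extended to $\Ch_R$. This phenomenon is analogous to Wieland's Galois extension of ring spectra that is not faithful \cite{Wieland}.
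\end{remark}

\end{document}
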